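# $p$-adic Asai $L$-functions for Hilbert eigenforms in arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct meromorphic cyclotomic $p$-adic $L$-functions for the rank $2^d$ Asai motive of a Hilbert eigenform of sufficiently regular weight, relative to an extension $F/K$ of totally real fields of any degree $d$. The construction does not require the Asai transfer to be automorphic, and it applies to general regular self-dual compatible systems of even rank.

## 1. Introduction

A Hilbert eigenform over a field of degree $d$ contributes to the middle cohomology of the Hilbert modular variety through its Asai representation, which has rank $2^d$. Coates–Perrin-Riou [CPR] and Panchishkin [Pa] predict that the critical $L$-values of this representation can be interpolated $p$-adically. For $d=2$ this was proved by Grossi, Loeffler and Zerbes [GLZ1], who interpolate an integral representation using higher Hida theory.

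For general $d$ no such integral is available. We work instead over fields where the Asai representation becomes automorphic, and descend the resulting $p$-adic $L$-functions. The functions we obtain are quotients of measures, and we do not prove in general that they are measures.

### 1.1. Asai $L$-functions in degree $d$

Fix a prime $p$ and an isomorphism $\overline{\mathbb Q}_p\cong\mathbb C$. Let $F/K$ be an extension of totally real fields of degree $d\ge2$, not necessarily Galois. Let $\Pi$ be a non-CM cuspidal Hilbert eigenform over $F$, whose weights $k_\sigma\ge2$ all have the same parity.

Choose $w_0\equiv k_\sigma-1 \bmod 2$, and let $\rho_\Pi$ be the compatible system of motivic weight $w_0$ attached to $\Pi$. Write $V=\operatorname{As}(\Pi)$ for its tensor induction to $K$. Then $V$ has rank $2n=2^d$ and weight $w=dw_0$. Its Hodge numbers at a real place $\tau$ of $K$ are
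$$\tfrac w2+\tfrac12\sum_{\sigma\mid\tau}\pm(k_\sigma-1).$$
We assume the following condition, which excludes finitely many hyperplanes of weights.

> **(reg)** For each $\tau$, the $2^d$ sums $\sum_{\sigma\mid\tau}\pm(k_\sigma-1)$ are distinct, and none of them equals $\pm1$.

Order the Hodge numbers as $h_{\tau,1}<\dots<h_{\tau,2n}$. An integer $s$ is *critical* if
$$h_{\tau,n}<s\le h_{\tau,n+1}\qquad\text{for all }\tau. \tag{crit}$$
The critical integers form an interval symmetric about the centre $\frac{w+1}2$. By (reg), at least one of them is not the centre.

Suppose $V$ is unramified at each prime $v\mid p$ of $K$, and let $q_v$ be the size of the residue field. The *slope* of a Frobenius eigenvalue $\alpha$ at $v$ is $\operatorname{sl}(\alpha)=v_p(\alpha)/v_p(q_v)$. Let $\bar h_{v,i}$ be the average of $h_{\tau,i}$ over the embeddings $\tau$ which induce $v$.

**Definition 1.1.** The system $V$ is *ordinary* if its slopes at each $v\mid p$ are $\bar h_{v,1},\dots,\bar h_{v,2n}$. It satisfies the *Panchishkin condition* if, at each $v\mid p$, some $n$ of its slopes have sum $\bar h_{v,1}+\dots+\bar h_{v,n}$.

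Let $\nu$ be a Dirichlet character of $p$-power conductor. The number to be interpolated is
$$L^*(V,\nu,s)=\mathcal E_\infty(V,s)\,\mathcal E_p(V,\nu,s)\,L(V,\nu,s),\qquad \mathcal E_\infty(V,s)=\prod_\tau\ \prod_{h_{\tau,i}<s}\frac{\Gamma(s-h_{\tau,i})}{(-2\pi i)^{s-h_{\tau,i}}}.$$
Here $L(V,\nu,s)$ is the finite part of the $L$-function twisted by $\nu\circ\mathrm{Nm}$, and $\mathcal E_p$ is the Coates–Perrin-Riou factor, defined in (2.1). For $K=\mathbb Q$ it is
$$\mathcal E_p(V,\nu,s)=\begin{cases}\displaystyle\prod_{\operatorname{sl}(\alpha)<s}\Big(1-\frac{p^{s-1}}{\alpha}\Big)\prod_{\operatorname{sl}(\alpha)\ge s}\Big(1-\frac{\alpha}{p^{s}}\Big)&\text{if }\nu=1,\\[4mm] \displaystyle\prod_{\operatorname{sl}(\alpha)<s}\frac{(p^s/\alpha)^r}{G(\nu)}&\text{if $\nu$ has conductor }p^r>1,\end{cases}$$
where $G(\nu)=\sum_a\nu(a)e^{2\pi ia/p^r}$. When $d=2$ this is the factor of [GLZ1], with $s$ shifted by $w/2$.

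Put $\Lambda=\mathbb Z_p[[\mathbb Z_p^\times]]\otimes_{\mathbb Z_p}\overline{\mathbb Q}_p$, and let $\mathcal Q$ be its total ring of fractions. We write $\mathcal L(\nu,s)$ for the value of $\mathcal L\in\mathcal Q$ at the character $x\mapsto\nu^{-1}(x)x^s$.

**Definition 1.2.** Let $I$ be a non-empty set of critical integers. A *$p$-adic $L$-function for $(V,I)$* is an element $\mathcal L\in\mathcal Q^\times$ for which there are periods $\Omega^\pm\in\mathbb C^\times$ such that
$$\mathcal L(\nu,s)=\frac{L^*(V,\nu,s)}{\Omega^{\pm}},\qquad \pm=(-1)^s\nu(-1), \tag{int}$$
with both sides finite, algebraic and non-zero. This is required for all $\nu$ and all $s\in I$, except possibly for finitely many pairs $(\nu,s)$ with $|2s-w-1|\le1$.

Once the periods are fixed, the values at any single $s\in I$ determine $\mathcal L$.

### 1.2. Odd degree

**Theorem A.** *Let $d$ be odd, and assume (reg). If $\operatorname{As}(\Pi)$ is unramified above $p$ and satisfies the Panchishkin condition, then it has a $p$-adic $L$-function on the set of all critical integers.*

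*Remark.* Take $K=\mathbb Q$, with $p$ unramified in $F$ and prime to the level. The Panchishkin condition holds in each of the following cases.

* The prime $p$ splits completely, and $\Pi$ is ordinary at every prime above $p$.
* We have $k_1-1>\sum_{i>1}(k_i-1)$, and $\sigma_1$ induces a prime of degree one at which $\Pi$ is ordinary. Nothing is required at the other primes above $p$.
* The prime $p$ is inert, $\Pi$ is ordinary at $p$, and any $\frac{d+1}2$ of the numbers $k_i-1$ have larger sum than any $\frac{d-1}2$ of them. ⋄

Theorem A has consequences for the complex $L$-function.

**Theorem B.** *Keep the hypotheses of Theorem A.*

1. *If the $k_\sigma$ are even, then for all but finitely many $\nu$ of $p$-power conductor, $L(\operatorname{As}(\Pi),\nu,z)$ has neither a zero nor a pole at the centre $z=\frac{w+1}2$.*
2. *Apart from finitely many pairs, the algebraic numbers $L^*(\operatorname{As}(\Pi),\nu,s)/\Omega^\pm$, for $s$ critical, have $p$-adic valuation bounded above and below.*

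### 1.3. Even degree

For even $d$ the Asai representation is orthogonal, and we need stronger hypotheses. Put
$$\delta(V)=\min_\tau\ \min_{i\ne n}\,(h_{\tau,i+1}-h_{\tau,i}),\qquad I(V)=\big\{s\text{ critical}:\ |2s-w-1|\le\tfrac12\delta(V)\big\}.$$

**Theorem C.** *Let $d$ be even, and assume (reg). Suppose that $V=\operatorname{As}(\Pi)$ is unramified and ordinary above $p$, and that $\delta(V)\ge4^d$. Then $(V,I(V))$ has a $p$-adic $L$-function.*

The bound on $\delta(V)$ again excludes only finitely many hyperplanes of weights.

### 1.4. Self-dual compatible systems

Theorems A and C are special cases of a general statement. Call a weakly compatible system over $K$, in the sense of [BLGGT, §5.1], *symplectic* if it has a perfect alternating pairing with totally odd multiplier. Call it *orthogonal* if it has a perfect symmetric pairing with totally even multiplier. In both cases the multipliers are required to form a compatible system.

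**Theorem D.** *Let $V$ be a regular irreducible weakly compatible system of rank $2n$ over a totally real field $K$. Suppose that $V$ is unramified above $p$ and has a critical integer other than the centre.*

1. *If $V$ is symplectic and satisfies the Panchishkin condition, it has a $p$-adic $L$-function on the set of all critical integers.*
2. *If $V$ is orthogonal and ordinary, $n\ge2$ and $\delta(V)\ge4n^2$, then $(V,I(V))$ has a $p$-adic $L$-function.*

*Remark.* These results fall short of the conjectures of [CPR, Pa] in three ways.

* We do not exclude finitely many poles, except in the situation of Proposition 6.2.
* Condition (reg) rules out parallel weight, and for even $d$ the set $I(V)$ may omit some critical integers.
* We do not compare $\Omega^\pm$ with Deligne's periods.

In particular, for real quadratic fields the results of [GLZ1] remain stronger than ours. ⋄

### 1.5. Relation to other work

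The quadratic $p$-adic Asai $L$-function is applied to the Bloch–Kato conjecture in [GLZ2]. For the split cubic algebra in balanced weights, cyclotomic $p$-adic $L$-functions are obtained from Garrett's integral in [BP, HY]. In higher rank there are constructions for $\mathrm{GL}_{2n}$ of symplectic type [DJR, BDW, LS], for $\mathrm{GL}_N\times\mathrm{GL}_{N-1}$ [Ja, LS], and for $\mathrm{GL}_3$ [LW, DR]. These all start from an automorphic representation over the base field. The first two families are inputs to our proof, and the local zeta-integral computations are entirely theirs.

Combining potential automorphy with Brauer induction is Taylor's method [Tay], and Harris [Ha] applied it to critical values. Our descent is modelled on the definition of $p$-adic Artin $L$-functions [Gr]. We use Solomon's form of the induction theorem, which avoids twisting by characters that might ramify at $p$.

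In the orthogonal case we pair $V$ with an isobaric sum, an idea which goes back to Mahnkopf [Ma]; see also [Ch]. Our addition is to choose the sum so that every unwanted factor is a regular symplectic system. These factors can then be removed by Theorem D(1), whether or not they are automorphic.

## 2. Modified $L$-values

### 2.1. Conventions

Frobenius elements are geometric, and correspond to uniformizers under class field theory. The cyclotomic character has Hodge number $-1$.

A *system* over a totally real field $K$ means a strictly pure compatible system [BLGGT, §5.1], with coefficients embedded in $\mathbb C$. A system $W$ has a weight $w$, Hodge numbers at each real place, and a pure Weil–Deligne representation at each finite place. The $L$-functions of all the systems used below have meromorphic continuation. Definitions 1.1 and 1.2, and condition (crit), make sense for any system of even rank, with Hodge numbers listed with multiplicity.

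Let $\psi$ be the character of $\mathbb A_{\mathbb Q}/\mathbb Q$ with $\psi_\infty(x)=e^{-2\pi ix}$. Over a number field we use $\psi\circ\operatorname{Tr}$ and self-dual Haar measures. For a character $\eta$ of $K_v^\times$, set
$$\gamma(z,\eta)=\varepsilon(z,\eta,\psi_v)\,\frac{L(1-z,\eta^{-1})}{L(z,\eta)}.$$
Write $\chi_\alpha$ for the unramified character sending a uniformizer to $\alpha$, and $\nu_v$ for the local component of $\nu\circ\mathrm{Nm}$.

The ring $\Lambda$ is a finite product of domains, its *branches*, indexed by the characters of the torsion subgroup of $\mathbb Z_p^\times$. By Weierstrass preparation, a non-zero element of a branch has finitely many zeros. For fixed $s$, each branch contains infinitely many of the characters $\nu^{-1}x^s$.

### 2.2. The factor at $p$

Let $W$ be a system unramified above $p$, and let $s\in\mathbb Z$. For a complex variable $z$, define
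$$\mathcal E_{p,s}(W,\nu,z)=\prod_{v\mid p}\Big(L_v(W,\nu,z)^{-1}\prod_{\operatorname{sl}(\alpha)<s}\gamma(z,\chi_\alpha\nu_v)^{-1}\Big), \tag{2.1}$$
where $\alpha$ runs over the Frobenius eigenvalues at $v$. Put
$$L_s^*(W,\nu,z)=\mathcal E_\infty(W,s)\,\mathcal E_{p,s}(W,\nu,z)\,L(W,\nu,z).$$
The numbers $\mathcal E_p(W,\nu,s)$ and $L^*(W,\nu,s)$ are the values of these functions at $z=s$.

**Lemma 2.1.** *The function (2.1) is entire. Its value at $z=s$ is non-zero for every $\nu$ if $|2s-w-1|\neq1$, and for all but finitely many $\nu$ in any case.*

*Proof.* If $\nu_v$ is ramified, the factor at $v$ is a product of inverse $\varepsilon$-factors. Otherwise put $u=\nu_v(\varpi_v)$. The factor at $v$ is then a product of inverse $\varepsilon$-factors times
$$\prod_{\operatorname{sl}(\alpha)<s}\big(1-(u\alpha)^{-1}q_v^{z-1}\big)\prod_{\operatorname{sl}(\alpha)\ge s}\big(1-u\alpha q_v^{-z}\big).$$
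Since $|u\alpha|=q_v^{w/2}$, this can vanish at $z=s$ only when $s$ is $\frac w2$ or $\frac w2+1$.

Finally, the inertia group at $v$ has open image in $\mathbb Z_p^\times$. So $\nu_v$ is ramified for all but finitely many $\nu$. ∎

**Definition 2.2.** A non-empty set $I\subset\mathbb Z$ is *admissible* for $W$ if every $s\in I$ is critical and, at every $v\mid p$, exactly half of the Frobenius eigenvalues have slope less than $s$.

Slopes and averaged Hodge numbers do not change on restriction to a finite totally real extension. Hence admissibility, ordinarity and the Panchishkin condition are all preserved by restriction.

### 2.3. Direct sums and descent

**Proposition 2.3.** *Let $W'$ and $W''$ be systems of the same weight, and let $I$ be admissible for both. If two of $W'$, $W''$, $W'\oplus W''$ have $p$-adic $L$-functions on $I$, then so does the third.*

*Proof.* The definitions give
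$$L_s^*(W'\oplus W'',\nu,z)=L_s^*(W',\nu,z)\,L_s^*(W'',\nu,z).$$
Multiply or divide the two given elements of $\mathcal Q^\times$, and likewise their periods. Outside the union of the two exceptional sets, all the values involved are finite and non-zero. So (int) holds for the third system. ∎

**Proposition 2.4.** *Let $K_1,\dots,K_m$ be finite totally real extensions of $K$, and let $a_1,\dots,a_m$ be integers such that*
$$\sum_j a_j\operatorname{Ind}_{K_j}^K\mathbf 1=\mathbf 1 \tag{2.2}$$
*as virtual Artin representations. Let $I$ be admissible for $W$. If every $W|_{K_j}$ has a $p$-adic $L$-function on $I$, then so does $W$.*

*Proof.* We claim that there is a root of unity $C$, independent of $\nu$, $z$ and $s\in I$, such that
$$\prod_jL^*_s(W|_{K_j},\nu,z)^{a_j}=C\cdot L^*_s(W,\nu,z). \tag{2.3}$$
We compare the factors one at a time.

*The $L$-factors.* Let $v$ be any finite place of $K$. Then
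$$\prod_{u\mid v}L_u(W|_{K_j},\nu,z)=L_v(W\otimes\operatorname{Ind}_{K_j}^K\mathbf 1,\nu,z).$$
Moving the negative terms of (2.2) to the other side turns it into an isomorphism of Artin representations. Since $L_v$ is multiplicative in direct sums, the product of these factors with exponents $a_j$ is $L_v(W,\nu,z)$. This deals with $L(W,\nu,z)$ and with the terms $L_v^{-1}$ in (2.1).

*The archimedean factor.* Each real place of $K$ has $[K_j:K]$ real extensions, all with the same Hodge numbers. Therefore
$$\mathcal E_\infty(W|_{K_j},s)=\mathcal E_\infty(W,s)^{[K_j:K]}.$$
Taking dimensions in (2.2) gives $\sum_j a_j[K_j:K]=1$.

*The $\gamma$-factors.* Let $v\mid p$, and let $\eta$ be a character of $K_v^\times$. Inductivity of local constants in degree zero [Ta, §3] gives
$$\prod_{u\mid v}\gamma(z,\eta\circ\mathrm{Nm}_{K_{j,u}/K_v})=\lambda_{j,v}^{-1}\cdot\gamma\big(z,\eta\otimes(\operatorname{Ind}_{K_j}^K\mathbf 1)_v\big).$$
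Here $\lambda_{j,v}$ is a product of Langlands constants, and is a root of unity independent of $\eta$ and $z$. By (2.2), the product over $j$ with exponents $a_j$ equals $C_v\,\gamma(z,\eta)$, where $C_v=\prod_j\lambda_{j,v}^{-a_j}$.

Apply this to $\eta=\chi_\alpha\nu_v$ for each $\alpha$ of slope less than $s$. Restriction preserves slopes, so the characters $\eta\circ\mathrm{Nm}$ are exactly those occurring in (2.1) over $K_j$. By admissibility there are $\frac12\operatorname{rank}W$ such eigenvalues for each $s\in I$. This proves (2.3), with $C=\prod_{v\mid p}C_v^{\operatorname{rank}(W)/2}$.

Now let $\mathcal L_j$ and $\Omega_j^\pm$ be the given data over $K_j$, and put
$$\mathcal L=\prod_j\mathcal L_j^{a_j},\qquad \Omega^\pm=C^{-1}\prod_j(\Omega_j^\pm)^{a_j}.$$
Suppose $(\nu,s)$ is not exceptional for any $j$. Then every factor on the left of (2.3) is holomorphic and non-zero at $z=s$. So is the right side, and evaluating at $z=s$ gives (int). ∎

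## 3. The automorphic case

In this section $L$ is a totally real field. A system $W$ over $L$ *corresponds* to an isobaric automorphic representation $\pi$ if its Frobenius-semisimple Weil–Deligne representations are the local parameters of $\pi$, and its Hodge numbers match $\pi_\infty$. With this normalization $L(W,z)=L(\pi,z)$.

### 3.1. Two constructions of measures

We use two known results. In the sources, the measures live on the ray class group of $L$ of conductor $p^\infty$. We push them forward to $\mathbb Z_p^\times$ and absorb constants into the periods. The prime-to-$p$ part of the different contributes a factor $c^s\nu^{-1}(c)$ with $c\in\mathbb Z_p^\times$, which we remove by multiplying by a unit of $\Lambda$.

**Theorem 3.1** (Dimitrov–Januszewski–Raghuram; Barrera Salazar–Dimitrov–Williams). *Let $W$ be a regular system of rank $2n$ over $L$, corresponding to a cuspidal representation which has a Shalika model. Suppose $W$ is unramified above $p$ and satisfies the Panchishkin condition. Then there exist $\mu\in\Lambda$ and $\Omega^\pm\in\mathbb C^\times$ such that*
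$$\mu(\nu,s)=L^*(W,\nu,s)/\Omega^\pm\in\overline{\mathbb Q}$$
*for every $\nu$ and every critical $s$.*

The measure is constructed in [DJR, Theorem B], where our Panchishkin condition is called $U_{\mathfrak p}$-ordinarity. The formula for all characters is in [BDW], and its archimedean factor comes from [JST].

**Theorem 3.2** (Liu–Sun [LS]; see also Januszewski [Ja] for cuspidal $\sigma$). *Let $W$ and $S$ be regular systems over $L$, of ranks $N$ and $N-1$, both unramified and ordinary above $p$. Suppose $W$ corresponds to a cuspidal representation, and $S$ to an isobaric sum $\sigma$ of unitary cuspidal representations. Write $h_{\tau,i}$ and $g_{\tau,j}$ for their Hodge numbers in increasing order. Then there exist $\mu\in\Lambda$ and $\Omega^\pm\in\mathbb C^\times$ such that*
$$\mu(\nu,s)=L^*(W\otimes S,\nu,s)/\Omega^\pm\in\overline{\mathbb Q}$$
*for every $\nu$ and every integer $s$ satisfying*
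$$h_{\tau,N-j}<s-g_{\tau,j}\le h_{\tau,N+1-j}\qquad\text{for all }\tau\text{ and }1\le j\le N-1. \tag{3.1}$$

Such a $\sigma$ is *tamely isobaric*, and (3.1) is the *balanced*, or interlacing, condition.

### 3.2. Invertibility

To divide by these measures, we need them to be non-zero on every branch. The argument is the one used for the non-vanishing theorems of [DJR, Ja].

**Proposition 3.3.** *Let $X=W$ in the setting of Theorem 3.1, or $X=W\otimes S$ in the setting of Theorem 3.2. Let $I$ be a set of integers in the interpolation range of that theorem, containing a non-central integer. Then $\mu$ is a $p$-adic $L$-function for $(X,I)$ in the sense of Definition 1.2.*

*Proof.* Let $w$ be the weight of $X$. The completed $L$-function of $X\otimes\nu$ is a product of cuspidal standard $L$-functions of rank at least two, and of Rankin–Selberg $L$-functions of cuspidal representations of unequal ranks. So it is entire.

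By [JS1, Sh] it has no zeros on $\operatorname{Re}z\ge\frac w2+1$. By the functional equation it has none on $\operatorname{Re}z\le\frac w2$. Every non-central integer lies in one of these two regions, and the archimedean factor is finite at a critical integer. Hence $L(X,\nu,s)\ne0$ for all $\nu$ and all non-central $s\in I$.

By Lemma 2.1, it follows that $\mu(\nu,s)\ne0$ whenever $s\in I$ and $|2s-w-1|>1$. If $|2s-w-1|=1$, the same holds for all but finitely many $\nu$.

Since $I$ contains a non-central integer, $\mu$ is non-zero on every branch. Thus $\mu\in\mathcal Q^\times$, and $\mu$ has finitely many zeros. In particular, it vanishes at only finitely many pairs with $s$ central. ∎

## 4. Symplectic systems

Throughout this section $V$ is a regular irreducible weakly compatible system of rank $2n$ over $K$, which is either symplectic or orthogonal. In the language of [BLGGT], it is totally odd and polarized.

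### 4.1. Potential automorphy

We use the following facts from [BLGGT].

* Given a finite Galois extension $K^{\mathrm{av}}/K$, there is a totally real Galois extension $L/K$, linearly disjoint from $K^{\mathrm{av}}$, over which $V$ comes from a cuspidal automorphic representation (Theorem 5.4.1).
* The system $V$ is strictly pure, and its $L$-function is meromorphic (Corollary 5.4.3).
* Automorphy descends along a solvable Galois extension of totally real fields, provided the Galois representation is irreducible over the larger field (Lemma 2.2.2).
* The Galois representations of such cuspidal representations satisfy local–global compatibility. At an unramified place above $p$, the $p$-adic representation is crystalline with the expected Frobenius eigenvalues (Theorem 2.1.1).

**Proposition 4.1.** *There are totally real fields $K_j\supset K$ and integers $a_j$ satisfying (2.2), such that each $V|_{K_j}$ corresponds to a cuspidal representation $\pi_j$.*

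*Proof.* Choose a prime $\lambda$ for which $V_\lambda$ is irreducible. Let $K^{\mathrm{av}}$ be the field cut out by the component group of its algebraic monodromy group, and take $L$ as above. The monodromy group is unchanged over $L$, so $V_\lambda|_L$ is irreducible.

Let $G=\operatorname{Gal}(L/K)$. Solomon's induction theorem [Is, Theorem 8.10] gives
$$\mathbf 1_G=\sum_ja_j\operatorname{Ind}_{H_j}^G\mathbf 1,\qquad a_j\in\mathbb Z,$$
where each $H_j$ has a cyclic normal subgroup of prime-power index. In particular $H_j$ is solvable, so automorphy descends from $L$ to $K_j=L^{H_j}$. ∎

**Lemma 4.2.** *If $V$ is unramified above $p$ and satisfies the Panchishkin condition, then the set of critical integers is admissible.*

*Proof.* Fix $v\mid p$, and let $b_1\le\dots\le b_{2n}$ be the slopes at $v$. Over $L$, the $p$-adic member of $V$ is crystalline. Weak admissibility gives
$$b_1+\dots+b_i\ \ge\ \bar h_{v,1}+\dots+\bar h_{v,i}\qquad(0\le i\le2n).$$
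The Panchishkin condition forces equality for $i=n$. Comparing with the inequalities for $i=n\pm1$, we find, for critical $s$,
$$b_n\le\bar h_{v,n}<s\le\bar h_{v,n+1}\le b_{n+1}.\qquad∎$$

### 4.2. Shalika models

The next lemma follows an argument of Gan and Raghuram [GR].

**Lemma 4.3.** *Suppose $V$ is symplectic, and that its restriction to a totally real field corresponds to a cuspidal representation $\pi$. Then $\pi$ has a Shalika model.*

*Proof.* For $n=1$ a Shalika model is a Whittaker model, so assume $n\ge2$. Let $\eta$ be the Hecke character attached to the multiplier. Strong multiplicity one gives $\pi\cong\pi^\vee\otimes\eta$. Hence one of the partial $L$-functions
$$L(z,\pi,\operatorname{Sym}^2\otimes\eta^{-1}),\qquad L(z,\pi,\wedge^2\otimes\eta^{-1})$$
has a pole at $z=1$. By [JS2], a pole of the second gives a Shalika model. It therefore suffices to rule out a pole of the first.

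Suppose the first has a pole. Then $\pi$ is the transfer of a generic cuspidal representation of a quasi-split group $\mathrm{GSpin}_{2n}$ [HS], and this transfer is compatible with archimedean parameters [AS]. So the parameter $\phi$ of $\pi$ at a real place $\tau$ carries a non-degenerate symmetric form with multiplier $\eta_\tau$.

By regularity, $\phi=\phi_1\oplus\dots\oplus\phi_n$, where the $\phi_i$ are irreducible, two-dimensional and pairwise non-isomorphic. Each has determinant $x\mapsto x^{-w}\operatorname{sgn}(x)$. This character equals $\eta_\tau$, because the multiplier is totally odd. Thus $\phi_i^\vee\otimes\eta_\tau\cong\phi_i$.

By Schur's lemma, every form on $\phi$ with multiplier $\eta_\tau$ is a linear combination of the determinant forms on the $\phi_i$. It is therefore alternating, which is a contradiction. ∎

### 4.3. Proof of Theorem D(1)

Let $I$ be the set of critical integers, which is admissible by Lemma 4.2. Take $K_j$, $a_j$ and $\pi_j$ from Proposition 4.1.

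Each $V|_{K_j}$ is unramified above $p$, satisfies the Panchishkin condition, and has critical set $I$. By Lemma 4.3, Theorem 3.1 applies to it. By Proposition 3.3, the resulting measure is a $p$-adic $L$-function for $(V|_{K_j},I)$. Proposition 2.4 now gives one for $(V,I)$. ∎

## 5. Orthogonal systems

Let $V$ be as in Theorem D(2), and write $\delta=\delta(V)$ and $I=I(V)$. The set $I$ is an interval of at most $\frac\delta2+1$ integers, stable under $s\mapsto w+1-s$. It contains a non-central integer, because $V$ has a non-central critical integer and $\delta\ge16$.

We will construct a system $S=\mathbf 1\oplus S_1\oplus\dots\oplus S_{n-1}$ such that Theorem 3.2 applies to $V\otimes S$ after restriction, while Theorem D(1) applies to each $V\otimes S_i$.

### 5.1. Choice of weights

**Lemma 5.1.** *For each $\tau$ there are integers $0<t_{\tau,1}<\dots<t_{\tau,n-1}$ with the following two properties.*

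1. *For all $s\in I$,*
$$h_{\tau,n+i}<s+t_{\tau,i}\le h_{\tau,n+i+1},\qquad h_{\tau,n-i}<s-t_{\tau,i}\le h_{\tau,n-i+1}.$$
2. *No $2t_{\tau,i}$ is of the form $h_{\tau,a}-h_{\tau,b}$.*

*Proof.* We drop $\tau$ from the notation. The interval $(h_{n+i},h_{n+i+1}]$ contains at least $\delta$ integers. So the number of integers $t$ for which it contains $I+t$ is at least
$$\delta-|I|+1\ \ge\ \tfrac\delta2\ \ge\ 2n^2.$$
Any such $t$ is positive, since $s\le h_{n+1}$ for $s\in I$. At most $n(2n-1)<2n^2$ positive integers violate (2). We can therefore choose $t_i$ satisfying both (2) and the first inequality of (1). That inequality forces the $t_i$ to increase with $i$.

For the second inequality, apply the first to $w+1-s\in I$ and use $h_a+h_{2n+1-a}=w$. ∎

### 5.2. The auxiliary systems

Choose an imaginary quadratic field $K_0\subset\mathbb C$ in which $p$ splits. We also require it to ramify at some prime $q$ which is unramified in $K$ and above which $V$ is unramified. Put $M=KK_0$. For each real place $\tau$ of $K$, let $\tilde\tau$ be its extension to $M$ which is the identity on $K_0$.

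For $1\le i\le n-1$, choose an algebraic Hecke character $\xi_i$ of $M$, unramified above $p$, with Hodge number $t_{\tau,i}$ at $\tilde\tau$ and $-t_{\tau,i}$ at its conjugate. Such a character exists. Indeed, this infinity type has weight zero, so it is trivial on a subgroup of finite index in $\mathcal O_M^\times$. By Chevalley's theorem, that subgroup contains a congruence subgroup of modulus prime to $p$.

Define
$$S_i=\operatorname{Ind}_M^K\xi_i,\qquad S=\mathbf 1\oplus S_1\oplus\dots\oplus S_{n-1}.$$

**Lemma 5.2.** *The system $S$ is regular of weight zero, and is unramified and ordinary above $p$. Over every totally real extension of $K$ it corresponds to an isobaric sum of unitary cuspidal representations. Every $s\in I$ satisfies (3.1) for the pair $(V,S)$.*

*Proof.* The Hodge numbers of $S$ are $g_{\tau,n}=0$ and $g_{\tau,n\pm i}=\pm t_{\tau,i}$, which are distinct. Condition (3.1) is (crit) for $j=n$, and is Lemma 5.1(1) for $j\ne n$.

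Each $v\mid p$ splits in $M$. The embeddings $\tilde\tau$, for $\tau$ inducing $v$, all induce the same prime above $v$. So the slopes of $S_i$ at $v$ are plus and minus the average of the $t_{\tau,i}$ over these $\tau$. Thus $S$ is ordinary.

Over a totally real field $L\supset K$, the system $S_i$ is induced from the quadratic extension $LM/L$. The inducing character is unitary, and differs from its conjugate because $t_{\tau,i}\neq0$. Its automorphic induction is therefore unitary and cuspidal. ∎

**Lemma 5.3.** *Each $V\otimes S_i$ satisfies the hypotheses of Theorem D(1), and $I$ is admissible for it.*

*Proof.* Its Hodge numbers $h_{\tau,a}\pm t_{\tau,i}$ are distinct, by Lemma 5.1(2).

The determinant of $S_i$ is totally odd, since $M$ is totally imaginary. Tensoring the symmetric pairing on $V$ with the determinant pairing on $S_i$ gives an alternating pairing with totally odd multiplier. So $V\otimes S_i$ is symplectic.

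For irreducibility, take $\lambda\nmid q$ with $V_\lambda$ irreducible. The quadratic character of $M/K$ ramifies above $q$, whereas $V_\lambda$ does not. So $V_\lambda$ is not isomorphic to its twist by this character, and $V_\lambda|_M$ is irreducible. The representation $V_\lambda|_M\otimes\xi_i$ is not isomorphic to its conjugate, because their determinants have different Hodge numbers. Hence its induction $V_\lambda\otimes S_{i,\lambda}$ is irreducible.

Finally, let $s\in I$. By Lemma 5.1(1), the Hodge numbers less than $s$ are
$$h_{\tau,a}-t_{\tau,i}\quad(a\le n+i),\qquad h_{\tau,a}+t_{\tau,i}\quad(a\le n-i).$$
There are $2n$ of them, which is half the rank, so $s$ is critical. In particular there is a non-central critical integer.

The two index sets do not depend on $\tau$. Since $V$ and $S_i$ are ordinary, the slopes less than $s$ at $v$ are exactly the averages of these $2n$ Hodge numbers. This gives both the Panchishkin condition and admissibility. ∎

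### 5.3. Proof of Theorem D(2)

We have a decomposition into systems of weight $w$,
$$V\otimes S=V\oplus\bigoplus_{i=1}^{n-1}V\otimes S_i .$$
By Lemmas 4.2 and 5.3, the set $I$ is admissible for each summand, and hence for $V\otimes S$.

Take $K_j$ and $a_j$ from Proposition 4.1, applied to $V$. By Lemma 5.2, Theorem 3.2 applies to the pair $(V|_{K_j},S|_{K_j})$, and its interpolation range contains $I$. By Proposition 3.3, each $(V\otimes S)|_{K_j}$ has a $p$-adic $L$-function on $I$. By Proposition 2.4, so does $V\otimes S$.

By Lemma 5.3 and Theorem D(1), each $V\otimes S_i$ has a $p$-adic $L$-function on $I$. Removing these summands one at a time with Proposition 2.3 leaves a $p$-adic $L$-function for $(V,I)$. ∎

## 6. Asai representations

### 6.1. Tensor induction

Let $F'$ be the Galois closure of $F/K$.

**Proposition 6.1.** *Under (reg), $V=\operatorname{As}(\Pi)$ is a regular irreducible weakly compatible system. It is symplectic if $d$ is odd, and orthogonal if $d$ is even.*

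*Proof.* At an unramified prime $v$, the characteristic polynomial of Frobenius on $V_\lambda$ is determined by those on $\rho_{\Pi,\lambda}$ at the primes above $v$. It is therefore independent of $\lambda$.

Over $F'$ we have $V_\lambda=\rho_1\otimes\dots\otimes\rho_d$, where the $\rho_i$ are the conjugates of $\rho_{\Pi,\lambda}$. So $V_\lambda$ is de Rham, with the Hodge numbers given in §1.1. It is crystalline when the residue characteristic of $\lambda$ is prime to the level and unramified in $F'$. Thus $V$ is weakly compatible, and it is regular by (reg).

The product of the determinant pairings on the $\rho_i$ is a $(-1)^d$-symmetric pairing, and it is unchanged by permuting the factors. The Galois group of $K$ therefore preserves it, with multiplier the transfer of $\det\rho_\Pi$. Every real place of $K$ splits in $F$, and $\rho_\Pi$ is totally odd. So the multiplier sends each complex conjugation to $(-1)^d$.

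It remains to prove irreducibility. Since $\Pi$ is not CM, each $\rho_i$ has Zariski-dense image in $\mathrm{PGL}_2$. Suppose that the product of the $\rho_i$ does not have dense image in $\mathrm{PGL}_2^d$. By Goursat's lemma, two of them then have isomorphic adjoint representations on an open subgroup.

Comparing Hodge numbers gives $k_\sigma=k_{\sigma'}$ for two distinct places $\sigma,\sigma'$ above the same $\tau$. This contradicts (reg). Hence the monodromy group contains the image of $\mathrm{SL}_2^d$, which acts irreducibly. ∎

### 6.2. Proofs of Theorems A, B and C

Theorems A and C follow from Proposition 6.1 and Theorem D, noting that $4n^2=4^d$.

For Theorem B(1), observe that $w$ is odd when $d$ is odd and the $k_\sigma$ are even. The centre is then a critical integer. By Theorem A, the value of $L^*$ at the centre is finite and non-zero for all but finitely many $\nu$. The factor $\mathcal E_\infty$ is finite and non-zero there, and so is $\mathcal E_p$ by Lemma 2.1. The same therefore holds for the central $L$-value.

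For Theorem B(2), use Weierstrass preparation on each branch to write
$$\mathcal L=c\,U(T)\,P(T)/Q(T),$$
where $c\neq0$ is a constant, $U$ is an integral unit, and $P,Q$ are distinguished polynomials. Fix $s$. As the conductor of $\nu$ grows, the value of $T$ at $(\nu,s)$ has positive valuation tending to zero. Hence $v_p(\mathcal L(\nu,s))$ tends to $v_p(c)$. There are finitely many branches and finitely many critical integers, so the valuations are bounded. ∎

### 6.3. A case without poles

Suppose, in Theorem A, that $V$ corresponds to a cuspidal representation over $K$ itself. Then Lemma 4.3 and Theorem 3.1 show that its $p$-adic $L$-function is a measure. Here is a sufficient condition, which can be checked at one auxiliary prime.

**Proposition 6.2.** *In the setting of Theorem A, suppose that $F'/K$ is solvable. Suppose also that there is a prime $\lambda\mid\ell$ with the following properties.*

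1. *The prime $\ell$ is unramified in $F'$ and prime to the level, $\ell>2(2^d+1)$, and $\ell-2\ge\sum_{\sigma\mid\tau}(k_\sigma-1)$ for all $\tau$.*
2. *We have $\bar\rho_{\Pi,\lambda}\cong\bar\rho_{\Pi_0,\lambda}$ for a CM form $\Pi_0$ of the same weight and of level prime to $\ell$.*
3. *The reduction $\overline V_\lambda$ is absolutely irreducible over $F'(\zeta_\ell)$.*

*Then the $p$-adic $L$-function of Theorem A lies in $\Lambda$.*

*Proof.* Over $F'$, the system $\operatorname{As}(\Pi_0)$ is a tensor product of $d$ representations induced from quadratic extensions. Let $M'$ be the compositum of these extensions. Over $M'$ the system is a sum of characters.

By (2) and (3), its $\lambda$-adic member is irreducible over $F'$. Hence $[M':F']=2^d$, and it is induced from a Hecke character of $M'$. By repeated quadratic automorphic induction [AC], it comes from a cuspidal representation over $F'$.

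By (1), the $\lambda$-adic members of $\operatorname{As}(\Pi)$ and $\operatorname{As}(\Pi_0)$ are crystalline in the Fontaine–Laffaille range. They are therefore potentially diagonalizable [BLGGT, Lemma 1.4.3].

The lifting theorem [BLGGT, Theorem 4.2.1] transfers automorphy between congruent regular polarized representations of rank $N$ over a CM field. It requires both to be potentially diagonalizable, $\ell\ge2(N+1)$, $\zeta_\ell$ to lie outside the field, and the reduction to remain irreducible after adjoining $\zeta_\ell$. Apply it over a quadratic CM extension of $F'$ in which the primes above $\ell$ split and over which (3) persists. Solvable descent [BLGGT, Lemma 2.2.2] then shows that $V$ is automorphic over $K$.

Theorem 3.1 now gives a measure. On each branch it agrees with the function of Theorem A up to a constant, because the two interpolate the same values up to periods. ∎

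## References

[AC] J. Arthur and L. Clozel, *Simple algebras, base change, and the advanced theory of the trace formula*, Ann. of Math. Stud. 120 (1989).

[AS] M. Asgari and F. Shahidi, *Image of functoriality for general spin groups*, Manuscripta Math. 144 (2014).

[BLGGT] T. Barnet-Lamb, T. Gee, D. Geraghty and R. Taylor, *Potential automorphy and change of weight*, Ann. of Math. 179 (2014).

[BDW] D. Barrera Salazar, M. Dimitrov and C. Williams, *On $p$-adic $L$-functions for $\mathrm{GL}_{2n}$ in finite slope Shalika families*, arXiv:2103.10907.

[BP] S. Böcherer and A. Panchishkin, *Admissible $p$-adic measures attached to triple products of elliptic cusp forms*, Doc. Math., Extra Vol. Coates (2006).

[Ch] S.-Y. Chen, *Algebraicity of ratios of Rankin–Selberg $L$-functions and its application to Deligne's conjecture for symmetric power $L$-functions*, arXiv:2205.15382.

[CPR] J. Coates and B. Perrin-Riou, *On $p$-adic $L$-functions attached to motives over $\mathbb Q$*, Adv. Stud. Pure Math. 17 (1989).

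[DR] X. Dimitrakopoulou and R. Rockwood, *Finite-slope $p$-adic $L$-functions for $\mathrm{GL}_3$*, arXiv:2609.39539.

[DJR] M. Dimitrov, F. Januszewski and A. Raghuram, *$L$-functions of $\mathrm{GL}_{2n}$: $p$-adic properties and non-vanishing of twists*, Compos. Math. 156 (2020).

[GR] W. T. Gan and A. Raghuram, *Arithmeticity for periods of automorphic forms*, in *Automorphic representations and $L$-functions*, Tata Inst. Fund. Res. (2013).

[Gr] R. Greenberg, *On $p$-adic Artin $L$-functions*, Nagoya Math. J. 89 (1983).

[GLZ1] G. Grossi, D. Loeffler and S. L. Zerbes, *$p$-adic Asai $L$-functions for quadratic Hilbert eigenforms*, arXiv preprint (2023).

[GLZ2] G. Grossi, D. Loeffler and S. L. Zerbes, *Asai–Flach classes, $p$-adic $L$-functions, and the Bloch–Kato conjecture for $\mathrm{GO}(4)$*, arXiv:2407.17055.

[Ha] M. Harris, *Potential automorphy of odd-dimensional symmetric powers of elliptic curves and applications*, Progr. Math. 270 (2009).

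[HY] M.-L. Hsieh and S. Yamana, *Four-variable $p$-adic triple product $L$-functions and the trivial zero conjecture*, Math. Ann. (2024).

[HS] J. Hundley and E. Sayag, *Descent construction for GSpin groups*, Mem. Amer. Math. Soc. 243 (2016).

[Is] I. M. Isaacs, *Character theory of finite groups*, Academic Press (1976).

[JS1] H. Jacquet and J. Shalika, *A non-vanishing theorem for zeta functions of $\mathrm{GL}_n$*, Invent. Math. 38 (1976).

[JS2] H. Jacquet and J. Shalika, *Exterior square $L$-functions*, in *Automorphic forms, Shimura varieties, and $L$-functions II* (1990).

[Ja] F. Januszewski, *Non-abelian $p$-adic Rankin–Selberg $L$-functions and non-vanishing of central $L$-values*, Amer. J. Math. 146 (2024).

[JST] D. Jiang, B. Sun and F. Tian, *Period relations for standard $L$-functions of symplectic type*, arXiv:1909.03476.

[LS] D. Liu and B. Sun, *Relative completed cohomologies and modular symbols*, arXiv:1709.05762.

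[LW] D. Loeffler and C. Williams, *$p$-adic $L$-functions for $\mathrm{GL}(3)$*, arXiv:2111.04535.

[Ma] J. Mahnkopf, *Eisenstein cohomology and the construction of $p$-adic analytic $L$-functions*, Compos. Math. 124 (2000).

[Pa] A. Panchishkin, *Motives over totally real fields and $p$-adic $L$-functions*, Ann. Inst. Fourier 44 (1994).

[Sh] F. Shahidi, *On certain $L$-functions*, Amer. J. Math. 103 (1981).

[Ta] J. Tate, *Number theoretic background*, Proc. Sympos. Pure Math. 33, Part 2 (1979).

[Tay] R. Taylor, *Remarks on a conjecture of Fontaine and Mazur*, J. Inst. Math. Jussieu 1 (2002).
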